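# Tight pass–space bounds for planar convex hulls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to polylogarithmic factors, the memory needed to compute in $p$ passes the convex hull of a stream of $n$ planar points with at most $h$ extreme points. For all $n\ge h\ge 2p+4$ it is
$$\widetilde\Theta\Big(\frac hp\,(n/h)^{1/p}\Big).$$
The upper bound is deterministic and uses a read-only stream. The lower bound holds for randomized algorithms, even if they may rewrite the stream. The best previous algorithm used $O(p)$ passes and $O(p\,h\,n^{1/p}\log n)$ words.

## 1. Introduction

The input is a sequence of $n$ points in the plane, read in the same order in every pass. We assume $n$ is known, and we do not assume general position. The $h$ extreme points must be written, in clockwise order, to a write-only output. In the stronger *W-stream* model, each pass may also write the stream that the next pass reads.

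A *word* holds an input coordinate or an $O(\log n)$-bit integer. Logarithms are to base 2. "With high probability" (w.h.p.) means with probability $1-n^{-C}$ for any fixed $C$.

### Previous results

For constant $\delta\in(0,1)$, Chan and Chen [CC07] compute the hull in $O(\delta^{-2})$ passes with $O(\delta^{-2}hn^\delta)$ words.

The best bound we know of is the main theorem of Farach-Colton, Li and Tsai [FLT18]. Their deterministic algorithm uses $O(\delta^{-1})$ passes, $O(\min\{\delta^{-1}hn^\delta\log n,\,n\})$ words and $O(\delta^{-2}n\log n)$ time. It spends two passes on each level of its recursion, so $p$ passes give an exponent $\delta$ of about $2/p$. They also give a randomized W-stream algorithm with $O(s)$ words and $O(h/s+\log n)$ passes.

The same paper proves two lower bounds:

- Any $p$-pass algorithm needs $\Omega(h/p)$ bits. This extends a result of Guha and McGregor [GM08].
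- Deterministic algorithms in a restricted decision-tree model must store $\Omega(n^{1/p})$ points when $p<\min\{h/2,\log_h n\}$.

For the related problem of planar linear programming, Assadi, Karpov and Zhang [AKZ19] prove an unconditional $\Omega(n^{1/(2p)})$ bound for constant $p$. Chan and Rahul [CR21] give multi-pass algorithms for skylines and for extreme points in higher dimensions.

### New results

**Theorem 1.** Let $1\le H\le n$, $\lambda=\log(2n/H)$ and $1\le p\le\lambda$. Given the integers $n,p,H$, a deterministic algorithm computes the hull in $p$ read-only passes using
$$O\Big(\frac{h+H}{p}\,(n/H)^{1/p}\,\lambda^2\Big)$$
words. Its running time is $O(pn\log n)$ if $h\le H$ or if $p$ is constant.

With $H=1$ the algorithm needs no knowledge of $h$, and it lowers the exponent from about $2/p$ to $1/p$. With $H=h$ it also replaces $n$ by $n/h$. For example, two passes need only $\widetilde O(\sqrt{nh})$ words. For three passes and $h=\sqrt n$, the bound drops from $O(n)$ to $\widetilde O(n^{2/3})$.

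In the remaining statements, $h$ is an upper bound on the number of extreme points and is known to the algorithm. A *grid input* has integer coordinates of absolute value at most $n^5$.

**Theorem 2.** Let $2p+4\le h\le n$. A randomized $p$-pass streaming or W-stream algorithm that is correct with probability at least $2/3$ on every grid input needs
$$\Omega\Big(\frac hp+\frac{h}{p^4}\,(n/h)^{1/p}\Big)\text{ bits.}$$

**Corollary 3.** For all $2p+4\le h\le n$, the optimal space for $p$ passes on grid inputs is $\frac hp(n/h)^{1/p}$ bits, up to a factor $O(\log^3 n)$ in either direction. This holds with or without randomness, and with or without a writable stream.

The condition $h\ge2p+4$ is necessary up to an additive constant. If $h\le 2p-2$, gift wrapping in both directions from one vertex takes $p$ passes and $O(h)$ words.

Randomness removes logarithmic factors from the upper bound.

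**Theorem 4.** There are always-correct randomized read-only algorithms with the following guarantees.

1. For every $p$, the hull is computed in $p$ passes, w.h.p. using $O\big((h+\log n)^{1-1/p}n^{1/p}\big)$ words.
2. If $h\ge\log^2n$, then w.h.p. $O(h)$ words and $O(\log n/\log\log n)$ passes suffice.

For constant $p$ and $h\ge\log n$, part 1 matches Theorem 2 except for the difference between words and bits. Part 2 improves the $O(\log n)$ passes that [FLT18] obtain with $O(h)$ words and a writable stream. Its pass count is optimal on grid inputs when $h\le n^{1-\varepsilon}$: for $p\le\log n$ and $O(h\log n)$ bits, Theorem 2 forces $n^{\varepsilon/p}=O(\log^5n)$.

**The main idea.** The algorithm of [FLT18] chooses directions in one pass and finds the extreme points in those directions in the next. We start each search as soon as its direction is chosen, so it finishes at the same position of the following pass. The answers needed to prune a prefix of the stream are therefore ready when that prefix is read again. Each level of recursion then costs one pass.

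## 2. Preliminaries

Map the point $(a,b)$ to the line $x\mapsto ax+b$, and let $F$ be the maximum of the $n$ lines. Below, a *function* is a maximum of input lines, restricted to an open interval. A *piece* is a maximal open interval on which the function is linear, together with its line. Pieces are separated by *breakpoints*, each stored as a pair of input lines.

Inserting a line into a function creates at most two new breakpoints. It takes $O(\log n)$ amortized time with a balanced search tree.

The pieces of $F$, from left to right, are the vertices of the upper hull. It therefore suffices to find the fewer than $h$ breakpoints of $F$, with their adjacent lines. The lower hull is computed symmetrically during the same passes.

Let $F_x^-$ and $F_x^+$ be the lines of $F$ just left and just right of $x$. A *probe* at $x$ looks at lines one at a time. Among those that are highest at $x$, it keeps the ones of least and greatest slope. Once it has seen lines whose maximum equals $F$ near $x$, it holds $F_x^-$ and $F_x^+$, and we call it *complete*. The first and last lines of $F$, written $F^+_{-\infty}$ and $F^-_{\infty}$, are found in one pass.

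An open interval $(a,b)$ is *live* if it contains a breakpoint of $F$. By convexity,
$$(a,b)\text{ is live}\iff F_a^+\ne F_b^-.\tag{1}$$
Any family of disjoint live intervals has at most $h$ members.

## 3. The deterministic algorithm

As in [FLT18], we choose directions among the edge slopes of hulls of small groups of points, using a quantile summary. We need two subroutines whose memory grows only with the work they have done so far.

### 3.1 Choosing cuts online

We use the Greenwald–Khanna summary [GK01] in the following form. For integers $u,e\ge1$, a stream of at most $ue$ distinct items can be summarized deterministically in $O(u\log 2e)$ words. At any time, the summary estimates the rank of any value to within $e$, and returns an item whose rank is within $e$ of a requested rank. Updates take $O(\log 2ue)$ amortized time (see also [AJPS23]). So do queries, if the summary is kept in a balanced tree with subtree sums.

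**Lemma 5 (cut selector).** For integers $w,e\ge1$, a deterministic algorithm reads real *keys* and irrevocably declares some of them to be *cuts*. After $m$ keys:

1. There are at most $m/e$ cuts.
2. An open interval containing no cut contains at most $9e\lceil\log(1+m/(we))\rceil$ keys, counted with multiplicity.
3. The space is $O((w+m/e)\log 2e)$ words, and the amortized time per key is $O(\log(we+m))$.

*Proof.* Break ties by arrival time. Divide the stream into epochs of $we,2we,4we,\dots$ keys, so that $\lceil\log(1+m/(we))\rceil$ epochs have begun. Keep a summary with rank error $e$ for the current epoch only. In epoch $i\ge0$ it has $u=2^iw\le w+m/e$.

The cuts of the current epoch divide the line into blocks $(y,z]$. Inspect a block whenever $e$ keys have fallen into it since it was created or last inspected. Let $\hat y,\hat z$ be the estimated ranks of its ends. If $\hat z-\hat y<6e$, the block holds at most $8e$ keys of the epoch, and we do nothing. Otherwise, cut it at the key returned for rank $\hat y+3e$. That key has rank in $[\hat y+2e,\hat y+4e]$, so each part holds at least $e$ keys.

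By induction, a block holds at most $8e$ keys of the epoch just after creation or inspection, and at most $9e$ at all times. Summing over epochs gives part 2. Once an epoch has a cut, all its blocks hold at least $e$ keys, which gives part 1. Part 3 follows from the bounds for the summary. ∎

### 3.2 Grouping functions

A *compressor* has an open interval $I$ and integer parameters $w,c\ge1$. It receives a sequence of functions on $I$ and emits functions called *chunks*. It keeps a buffer $g$, initially empty, and the total number $m$ of breakpoints in the chunks emitted so far.

On receiving $f$, it *merges* by setting $g\leftarrow\max(g,f)$. If $g$ now has at least $2w+m/c$ breakpoints, it emits $g$ and replaces $g$ by the maximum of the first and last lines of $g$. When the input ends, it emits $g$ as a final chunk.

After merging $f$, *charge* each line of $f$ that is a piece of $g$, unless $g$ has only one piece. The *load* $\alpha$ is the number of charges so far. It is at most the number of pieces received.

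**Lemma 6.**

1. The maximum of all chunks equals the maximum of all inputs. At every moment, near each end of $I$, the buffer agrees with the maximum of the inputs so far.
2. At every moment, $m\le2\alpha$ and the buffer has at most $\alpha$ breakpoints.
3. The number of chunks is at most $1+c\log(1+m/(2wc))$.

*Proof.* Part 1 is immediate by induction.

For part 2, let $\beta$ be the number of breakpoints of $g$. A merge increases $\beta$ by no more than it increases $\alpha$. A non-final emission has $\beta\ge2$, and it changes $m+2\beta$ by $\beta-2(\beta-1)\le0$. So $m+2\beta\le2\alpha$ until the final emission, which adds $\beta$ to $m$.

For part 3, each non-final emission multiplies $m+2wc$ by at least $1+1/c\ge2^{1/c}$. ∎

Keeping the two end lines prevents one line from being charged in many intervals.

**Lemma 7.** Let $C_1,\dots,C_i$ be functions on an interval $J$, with $N$ pieces in total. Suppose compressors on disjoint subintervals of $J$ each receive the restrictions of $C_1,\dots,C_i$. Then their loads sum to at most $2N$.

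*Proof.* Suppose that when $C_t$ is merged, one of its lines $\ell$ is charged in three intervals $I_1<I_2<I_3$. Let $E=\max(C_1,\dots,C_t)$. By Lemma 6(1), the slope of $\ell$ is at most the last slope of $E$ in $I_1$, and at least the first slope of $E$ in $I_3$. Since $E$ is convex, it is linear on $I_2$. The first and last lines of the buffer for $I_2$ then coincide. That buffer has one piece and makes no charge, a contradiction. ∎

### 3.3 The recursion tree

For $p=1$, store the input. Now assume $2\le p\le\lambda$ and put
$$r=(n/H)^{1/p},\qquad L=\lceil3\log r\rceil+14,\qquad e_j=\lceil r^{p-1-j}\rceil\quad(0\le j\le p-1).$$
These satisfy
$$r\ge\sqrt2,\quad L\le18r,\quad 1+44L^2r\le2^L,\quad e_{j-1}\le2re_j,\quad L=O(\lambda/p),\quad \log 2e_j=O(\lambda).\tag{2}$$

We first define a tree without regard to how it is computed. Each node $v$ has an open interval $I_v$ and an input sequence of functions whose maximum is $F$ on $I_v$. The root has interval $\mathbb R$, and its input is the sequence of $n$ lines. Set $w=\lceil Hr\rceil$ at the root and $w=1$ elsewhere.

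A node $v$ of depth $j\le p-2$ runs a compressor with parameters $w$ and $c=\lceil e_j/L\rceil$, producing chunks $C_1,\dots,C_M$. It feeds the breakpoints of each chunk, as keys, to a cut selector with parameters $w$ and $e_j$.

Let $X_i$ be the set of cuts chosen by the end of $C_i$, with $X_0=\emptyset$. The components of $I_v\setminus X_i$ are the *$i$-gaps* of $v$. The node has one child for each $M$-gap, and the child's input is $C_1,\dots,C_M$ restricted to that gap.

Nodes of depth $p-1$ are leaves. A leaf merges its input and never emits, so its final buffer is $F$ on its interval. Lemmas 6(2) and 7 also hold for leaves, with the same proofs.

**Lemma 8.** Consider a node of depth $j\le p-2$ that produces $m$ keys in total.

1. At the root, $m\le2Hre_0$. At any other node, $m\le44Lre_j$.
2. $M\le20e_j$.
3. For every $i$ and every $i$-gap $J$, the restrictions of $C_1,\dots,C_i$ to $J$ have at most $11Le_j$ pieces in total.

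*Proof.* We use induction on $j$. At the root, Lemma 6(2) gives $m\le2n\le2Hre_0$. Any other node receives at most $11Le_{j-1}$ pieces, by part 3 for its parent. So $m\le22Le_{j-1}\le44Lre_j$.

In both cases, $m/(we_j)\le m/(wc)\le44L^2r\le2^L-1$. Lemma 6(3) now gives
$$M\le1+cL\le1+e_j+L\le20e_j,$$
where the last step uses $L\le18r\le18e_j$.

By Lemma 5(2), at most $9Le_j$ breakpoints of $C_1,\dots,C_i$ lie in $J$. The number of pieces is therefore at most $i+9Le_j\le11Le_j$. ∎

### 3.4 One pass per level

The nodes of depth $j$ are *new* in pass $j+1$. A new internal node runs its compressor and its cut selector. Whenever it chooses a cut, it starts a probe there and shows that probe all later chunks. At the end of the pass, its buffer gives the lines of $F$ at both ends of its interval. If the root is not live, $F$ is a single line and we stop after pass 1.

In pass $j+2$, where $0\le j\le p-2$, the surviving nodes of depth at most $j$ rerun their compressors and feed their surviving children. They produce the same chunks as before, because a node's chunks depend only on its input.

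Each surviving node $v$ of depth $j$ starts this pass with all its children, and with the single *retained gap* $I_v$. When $v$ emits $C_i$, it does the following.

1. It shows $C_i$ to all its probes. Every probe at a point of $X_i$ is now complete: it saw $C_{i+1},\dots,C_M$ in the previous pass and $C_1,\dots,C_i$ in this one.
2. It records each point of $X_i\setminus X_{i-1}$ that is a breakpoint of $F$, with its two lines.
3. It splits its retained gaps at the points of $X_i$, and retains only the live parts, using (1).
4. It discards the children that do not lie in a retained gap, and sends the restrictions of $C_i$ to the others.

A node of depth at most $j$ is discarded when it contains no retained gap. At the end of the pass, the retained gaps are exactly the intervals of the surviving nodes of depth $j+1$.

Each emission is propagated down the tree one level at a time before more input is read. At the end of a pass, the final chunks are emitted and propagated in order of depth.

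**Correctness.** A breakpoint of $F$ stays inside a retained gap until it is recorded in step 2. If it is never recorded, it lies in a surviving leaf after pass $p$, and we read it from that leaf's buffer.

**Space.** Let $K$ bound the total number of retained gaps at any time. They are disjoint and live, so we may take $K=h$. The root uses $O(Hr\lambda)$ words in every pass. Now consider the other nodes in pass $j+2$.

At each depth from $1$ to $j$ there are at most $K$ nodes. By Lemma 8(1), each has $O(Lr)$ cuts, probes and children, and a buffer of size $O(1+m/c)=O(L^2r)$. Together they use $O(KpL^2r)=O(KLr\lambda)$ words.

There are $O(Hr+KLr)$ new nodes. By Lemmas 5 and 6(2), a new node with current load $\alpha$ uses $O((1+\alpha/e_{j+1})\lambda)$ words. This includes leaves, since $e_{p-1}=1$.

Suppose a parent has emitted $i$ chunks in this pass. Its surviving children lie in retained $i$-gaps. By Lemmas 7 and 8(3), the children in one such gap have total load at most
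$$22Le_j\le44Lre_{j+1}.$$
There are at most $K$ retained gaps over all parents. Hence the new nodes use $O((H+K)Lr\lambda)$ words in total.

It remains to count chunks in transit. During one propagation, the total size of the chunks emitted at depth $d$ exceeds the total at depth $d-1$ by at most the number of nodes at depth $d$ plus their previous buffer sizes. Summing over depths shows that these chunks also fit in the bound above.

By (2), the total space is
$$O\big((H+K)\,r\lambda^2/p\big).\tag{3}$$

**Time.** Let $N$ be the number of pieces in the full input of a node. The node has at most $2N$ keys, at most $2N/e_j$ cuts, and $M\le\min\{20e_j,N+1\}$ chunks. So there are at most $40N$ pairs of a chunk and a cut. The node therefore takes $O(N\log n)$ time per pass, and its children receive at most $2N+40N+(N+1)\le44N$ pieces in total.

The total input at depth $j$ is thus at most $44^jn$, which gives the time bound for constant $p$.

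Suppose instead that $h\le H$. In any pass, the nodes of depth $j\ge2$ have at most $H$ parents. Their total input is at most $44H\cdot11Le_{j-2}=O(nLr^{1-j})$. By (2), the sum over $j\ge2$ is $O(n)$. Each pass then takes $O(n\log n)$ time. This proves Theorem 1. ∎

### 3.5 Many passes

**Proposition 9.** Given an upper bound $h\le n$ on the number of extreme points, and any $p\le h$, the hull can be computed deterministically in $p$ passes with $O\big(\frac hp(n/h)^{1/p}\log^2n\big)$ words.

*Proof.* Put $\Lambda=\log2n$. If $p\le\log(2n/h)$, use Theorem 1 with $H=h$. If $\log(2n/h)<p<4\Lambda$, use it with $H=h$ and $\lfloor\log(2n/h)\rfloor$ passes. The space is then $O(h\Lambda)=O(h\Lambda^2/p)$.

For $p\ge4\Lambda$, put $H=\lceil2h\Lambda/p\rceil$ and modify the algorithm as follows. The root interval is $(x_0,\infty)$ for a given $x_0$. In step 3, we retain only the $H$ leftmost live gaps over all nodes. We also keep only the $H$ leftmost recorded breakpoints.

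A live gap is dropped only when $H$ breakpoints of $F$ in the root interval lie to its left. So a run finds the first $H$ breakpoints after $x_0$, or all of them if there are fewer. We give each run $\lfloor\log(2n/H)\rfloor\le\Lambda$ passes. Then $r\le2$, and (3) with $K=H$ gives $O(H\Lambda)=O(h\Lambda^2/p)$ words.

Start at $x_0=-\infty$ and repeat from the last breakpoint found, writing out vertices after each run. Do the upper hull and then the lower hull. This takes at most $h/H+2$ runs, hence at most $(h/H+2)\Lambda\le p$ passes. ∎

## 4. The lower bound

### 4.1 Pointer jumping in a forest

We need a version of tree pointer jumping [CCM08] with many trees. We prove it by a round-by-round argument in the style of Nisan and Wigderson [NW93].

Take $T$ complete $k$-ary trees of depth $p$, with $k\ge2$. Label each internal node with a pointer to one of its children, and each leaf with a bit. All labels are independent and uniform. The *answer* of a tree is the bit reached by following the pointers from its root.

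Player $d$, for $0\le d\le p$, holds the vector $Y^d$ of labels at depth $d$. There are $p$ rounds. In each round, players $p,p-1,\dots,0$ write $b$ bits each on a blackboard, in that order.

**Lemma 10.** Suppose all $T$ answers can be determined from the transcript of a deterministic protocol with probability at least $2/3$. Then $b\ge Tk/(36p^3)$.

*Proof.* The inputs consistent with a transcript prefix form a product set. So, conditioned on any prefix, $Y^0,\dots,Y^p$ are independent, and the conditional law of $Y^d$ changes only when player $d$ writes.

Let $V_0$ be a uniformly random root, independent of the labels. Let $V_0,\dots,V_p$ be its pointer path, and let $\Pi_j$ be the transcript of the first $j$ rounds. For a prefix $\pi$ and a node $v$, let $\phi(\pi,v)\in[0,1]$ be the total variation distance between the uniform law and the law of the label of $v$ given $\pi$. Put
$$\epsilon_j=\mathbb E\,\phi(\Pi_j,V_j),$$
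so that $\epsilon_0=0$.

Fix $1\le j\le p$. Let $\Gamma$ be the prefix that ends with the message of player $j$ in round $j$. For every $v$ of depth $j$ we have $\phi(\Pi_j,v)=\phi(\Gamma,v)$. Let $V'$ be a uniformly random child of $V_{j-1}$, chosen with fresh randomness.

Condition on $\Pi_{j-1}$ and on $V_{j-1}$, which is a function of $V_0,Y^0,\dots,Y^{j-2}$. Then $V_j$ is determined by $Y^{j-1}$, while $\Gamma$ is determined by $Y^j,\dots,Y^p$. So $\Gamma$ is conditionally independent of $V_j$ and of $V'$. The conditional laws of $V_j$ and $V'$ are at distance $\phi(\Pi_{j-1},V_{j-1})$. Hence
$$\epsilon_j\le\epsilon_{j-1}+\mathbb E\,\phi(\Gamma,V').\tag{4}$$

Let $D_v(\Gamma)$ be the Kullback–Leibler divergence, in bits, of the law of the label of $v$ given $\Gamma$ from the uniform law. Write $Y^{-j}$ for the inputs of the players other than $j$. By subadditivity of entropy and the independence of $Y^j$ and $Y^{-j}$,
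$$\mathbb E\sum_{v\text{ of depth }j}D_v(\Gamma)\le I(Y^j;\Gamma)\le I(Y^j;\Gamma\mid Y^{-j})\le pb.$$
The last step holds because, given $Y^{-j}$, the messages of player $j$ determine $\Gamma$.

The root $V_0$ and the fresh child index are uniform and independent of $\Gamma$ and of each other. So $\Pr[V'=v\mid\Gamma]\le1/(Tk)$ for every $v$. Pinsker's and Jensen's inequalities give
$$\mathbb E\,\phi(\Gamma,V')\le\sqrt{\mathbb E\,D_{V'}(\Gamma)}\le\sqrt{pb/(Tk)}.$$
By (4), $\epsilon_p\le p\sqrt{pb/(Tk)}$.

Finally, $V_p$ is independent of $Y^p$ given $\Pi_p$. So the protocol's answer for the tree of $V_0$ is correct with probability at most $1/2+\epsilon_p$. This forces $\epsilon_p\ge1/6$, and the lemma follows. ∎

### 4.2 Encoding the forest as a point set

Each pointer becomes two points that hide all children but one. A similar hiding step appears in the decision-tree adversary of [FLT18].

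To an integer interval $[a,b]$ with $a<b$, associate the point $(a+b,-ab)$. The point determines the interval. Its dual line is a chord of the parabola $x^2$:
$$\ell_{a,b}(x)=(a+b)x-ab=x^2+(x-a)(b-x).$$

Give each node $v$ of the forest an integer interval $[a_v,b_v]$. A leaf has length 3. The interval of an internal node consists of a margin of length 3, then the intervals of its children side by side, then another margin of length 3. The root intervals tile $[0,W]$, where $W$ is at most six times the number of nodes.

The input consists of the points of the following intervals:

- For an internal node $v$ pointing to its child $u$: $[a_v,a_u]$ and $[b_u,b_v]$.
- For a leaf $v$ with bit $y$: $[a_v,a_v+1+y]$ and $[a_v+1+y,b_v]$. Each of these *leaf points* identifies both $v$ and $y$.
- Two *guards*: $[-1,0]$ and $[W,W+1]$.

**Lemma 11.** The extreme points are exactly the guards and the points of the nodes on the $T$ pointer paths. There are $T(2p+2)+2$ of them.

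*Proof.* The intervals of these points tile $[-1,W+1]$, and every other input interval is strictly contained in a tile.

Let $[a,b]$ be a tile. No input interval has $a$ or $b$ in its interior. So at $x=a$ and at $x=b$, every input line is at most $x^2=\ell_{a,b}(x)$. Hence $F=\ell_{a,b}$ on $[a,b]$. The guards have the least and greatest slopes, so they stay on top outside $[-1,W+1]$. This identifies the upper hull.

Every input point $(\xi,\eta)=(a+b,-ab)$ satisfies
$$\eta=\frac{(b-a)^2-\xi^2}{4}\ge\frac{1-\xi^2}{4},$$
with equality for the guards. The right side is strictly concave in $\xi$, so the lower hull is the segment joining the guards. ∎

### 4.3 Proofs of Theorem 2 and Corollary 3

Suppose the algorithm uses $s\ge1$ bits. Players who hold consecutive parts of the stream can simulate it by passing on its memory state. In the W-stream model, each player also keeps the part of the stream that it wrote, and reads that part in the next pass.

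Both constructions below have at most $n$ points, integer coordinates of absolute value at most $12n^2$, and a fixed bottom edge. To get exactly $n$ points, multiply all coordinates by $n$ and let the last player add lattice points in the interior of that edge. The result is a grid input with the same extreme points, scaled by $n$.

**The first term.** We adapt the disjointness reduction of [GM08, FLT18] to the grid. Let $u=\lfloor(h-2)/2\rfloor$ and $A,B\subseteq\{1,\dots,u\}$. Alice holds the points $(i,-2i^2)$ for $i\in A\cup\{0,u+1\}$. Bob holds $(i,-2i^2-1)$ for $i\in B$.

At an integer strictly between two other integers, the parabola $-2x^2$ lies at least 2 above their chord. So the hull has exactly $|A\cup B|+2$ vertices. Alice sends $|A|$ at the start, and at the end she sends the number of points she has output. Bob can then decide whether $A\cap B=\emptyset$.

The protocol uses $2ps+O(\log h)$ bits. Randomized disjointness needs $\Omega(u)$ bits [KS92], so $s=\Omega(h/p)$.

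**The second term.** Put
$$T=\Big\lfloor\frac{h-2}{2p+2}\Big\rfloor\ge\frac{h}{12p},\qquad k=\lfloor(n/h)^{1/p}\rfloor.$$
If $k<144p^3$, the second term is $O(h/p)$ and we are done. Otherwise, use the construction of Section 4.2. It has at most $4Tk^p+2\le hk^p\le n$ points, and at most $h$ extreme points. List the points by decreasing depth, and give the guards to player 0.

By averaging, fix the random bits so that the algorithm succeeds with probability at least $2/3$ over the labels. In each turn, a player writes the memory state and two further bits per tree. These bits say whether the algorithm output a leaf point of that tree during the turn and, if so, which bit the first such point encodes.

By Lemma 11, whenever the output is correct, the transcript reveals all $T$ answers. Lemma 10 gives $s+2T\ge Tk/(36p^3)$. Since $k\ge144p^3$,
$$s\ge\frac{Tk}{72p^3}=\Omega\Big(\frac h{p^4}(n/h)^{1/p}\Big).$$
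This proves Theorem 2. ∎

For Corollary 3, a word has $O(\log n)$ bits on grid inputs, so Proposition 9 gives the upper bound. For the lower bound, use the second term of Theorem 2 when $p\le\log n$. When $p>\log n$, use the first term and $(n/h)^{1/p}\le2$. ∎

## 5. Randomized algorithms

### 5.1 A sampling lemma

The following is a bound of Clarkson–Shor type [CS89]. Its proof uses the standard comparison with a thinner sample (compare [AMS98]).

Fix a finite set $Z\subset\mathbb R$, lines $(\ell_i)_{i\in U}$ with repetitions allowed, and a function $G_0$ on $\mathbb R$. We allow $G_0=-\infty$, regarded as having one piece. For $S\subseteq U$, let $G^S$ be the maximum of $G_0$ and the lines indexed by $S$. Let $\Phi(S)$ be the set of pieces of $G^S$ whose open intervals meet $Z$.

For such a set $\gamma$ of pieces, let $d(\gamma)$ be the number of its pieces plus the number of points of $Z$ that they do not cover. Thus $d(\gamma)\le|Z|$. A line *violates* $\gamma$ if it is strictly above some piece of $\gamma$ at some point of that piece's interval.

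**Lemma 12.** Let $S$ contain each $i\in U$ independently with probability $q_i$. Let $\mu(\gamma)$ be the sum of $q_i$ over the $i$ for which $\ell_i$ violates $\gamma$. With probability at least $1-\eta$,
$$\mu(\Phi(S))\le5\,d(\Phi(S))+2\ln(1/\eta).$$

*Proof.* Let $S'$ keep each element of $S$ independently with probability $1/2$.

Suppose $\Phi(S)=\gamma$. Mark the line of each piece of $\gamma$ and the lines of its neighbouring pieces in $G^S$. Each uncovered point of $Z$ is a breakpoint of $G^S$; mark its two adjacent lines as well. At most $3d(\gamma)$ lines are marked. For each marked line that does not come from $G_0$, choose one index in $S$. If $S'$ keeps all chosen indices, then $\Phi(S')=\gamma$. Therefore
$$\Pr[\Phi(S)=\Phi(S')=\gamma]\ge8^{-d(\gamma)}\Pr[\Phi(S)=\gamma].$$

Conversely, fix $S'$ with $\Phi(S')=\gamma$. No violator of $\gamma$ is in $S'$. Each violator $i$ is in $S$ independently with conditional probability $(q_i/2)/(1-q_i/2)\ge q_i/2$, and $\Phi(S)=\gamma$ requires that none is. Therefore
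$$\Pr[\Phi(S)=\Phi(S')=\gamma]\le\exp(-\mu(\gamma)/2)\Pr[\Phi(S')=\gamma].$$

Combining the two bounds and summing over $\gamma$ gives $\mathbb E\big[8^{-d(\Phi(S))}\exp(\mu(\Phi(S))/2)\big]\le1$. Markov's inequality and $2\ln8<5$ finish the proof. ∎

### 5.2 Proof of Theorem 4(1)

Put $H=h+\log n$. We may assume $H<n$, since otherwise we store the input. We may also assume $p\le\lceil\log n\rceil$, since further passes change the bound only by a constant factor.

Let $r=(n/H)^{1/p}$, and let $\rho_j$ be $r^{j-p}$ rounded up to a power of two. Then
$$n\rho_1\le2Hr,\qquad \rho_{j+1}\le2r\rho_j,\qquad \rho_p=1.$$

Number the steps of all passes $\tau=1,\dots,pn$, and let $\ell_\tau$ be the line read at step $\tau$. Sample each step of pass $j$ independently with probability $\rho_j$. Let $G_\tau$ be the maximum of the lines sampled up to step $\tau$. Let $X_\tau$ be the set of all breakpoints of $G_1,\dots,G_\tau$.

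Put $A_\tau=\mathbb R$ for $\tau\le n$. For $\tau>n$, let $A_\tau$ be the union of the live components of $\mathbb R\setminus X_{\tau-n}$. These sets decrease with $\tau$.

**Algorithm.** We store $G_\tau$ on $A_\tau$, and a probe at each point of $X_\tau\cap A_\tau$. After the first pass, we also store the lines of $F$ at the ends of each component of $A_\tau$. Step $\tau$ is as follows.

1. Show $\ell_\tau$ to all probes. The probes started at step $\tau-n$ are now complete.
2. Record the breakpoints of $F$ that these probes reveal. Split the components at these probes, and use (1) to discard everything outside the live parts.
3. If step $\tau$ is sampled, insert $\ell_\tau$ and start a probe at each new breakpoint in $A_\tau$.

Since $\rho_p=1$, we have $G_{pn}=F$. Every breakpoint of $F$ is either recorded or lies in $A_{pn}$. So the output is always correct.

**Space.** At step $\tau$ we use $O(h+|X_\tau\cap A_\tau|)$ words. In the first pass this is $O(Hr)$ w.h.p., by a Chernoff bound.

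Fix $\tau>n$. Apply Lemma 12 with $U=\{1,\dots,\tau-n\}$, $G_0=-\infty$, and $Z$ the set of breakpoints of $F$. Let $\gamma$ be the resulting set of pieces of $G_{\tau-n}$. W.h.p., $\mu(\gamma)=O(H)$. Each component of $A_\tau$ meets $Z$ and contains no breakpoint of $G_{\tau-n}$, so it lies in a piece of $\gamma$.

A point $x\in X_\tau\cap A_\tau$ was created at a sampled step $\sigma\in(\tau-n,\tau]$. At points arbitrarily close to $x$ we have $\ell_\sigma>G_{\sigma-1}\ge G_{\tau-n}$, so $\ell_\sigma$ violates $\gamma$. Thus $|X_\tau\cap A_\tau|$ is at most twice the number of sampled violators in $(\tau-n,\tau]$.

Given the samples in $U$, this number is a sum of independent indicators. Steps $\sigma\le n$ contribute at most $n\rho_1$ to its mean. A violator $\sigma>n$ has the same line as the violator $\sigma-n\in U$, and at most $2r$ times its sampling probability. So the mean is at most
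$$n\rho_1+2r\mu(\gamma)=O(Hr).$$
Since $Hr\ge\log n$, a Chernoff bound and a union bound over $\tau$ show that the space is $O(Hr)$ throughout, w.h.p. ∎

### 5.3 Proof of Theorem 4(2)

We maintain disjoint live intervals with union $A$, and the lines of $F$ at their ends. We also store on $A$ the maximum $G$ of all lines sampled so far. Between rounds, $G$ is linear on each interval.

After a preliminary pass that finds the end lines of $F$, we stop if $F$ is linear. Otherwise we start with $A=\mathbb R$ and $G=-\infty$. A *candidate* is an input line that is strictly above $G$ somewhere in $A$. There is a candidate whenever $A\neq\emptyset$, because $F$ is not linear on a live interval.

Round $j$ takes three passes.

1. Count the candidates, obtaining $N_j$.
2. Sample each candidate with probability $q=\min\{1,h/N_j\}$, and insert the sampled lines into $G$.
3. Probe every breakpoint of $G$ in $A$. In each interval $(a,b)$, also probe the abscissa $x$ where $F_a^+$ and $F_b^-$ cross, as in Quickhull. Record the breakpoints of $F$ found, split at all probes, and keep the live parts.

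We stop when $A$ is empty, at which point all breakpoints have been recorded. Each round uses $O(h)$ words w.h.p.

**The total number of intervals.** Consider the extra probe $x\in(a,b)$. If $F(x)=F_a^+(x)$, then $x$ is the only breakpoint of $F$ in $(a,b)$. Otherwise both $(a,x)$ and $(x,b)$ are live. In either case, every surviving part contains a proper subset of the breakpoints in $(a,b)$. So the breakpoint sets of the intervals from all rounds are distinct, nonempty, and pairwise nested or disjoint. There are at most $2h$ such sets.

**The number of rounds.** Apply Lemma 12 to round $j$, conditioned on the earlier rounds. Take $U$ to be the candidates, $G_0$ the old $G$, and $Z$ the breakpoints of $F$ in $A$. Let $d_j=d(\Phi(S))$.

Each piece of $\Phi(S)$ contains a new live interval or a breakpoint recorded in this round. Each uncovered point of $Z$ is also recorded in this round. Hence $\sum_jd_j\le3h$.

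If $q=1$, then $G=F$ on $A$ and this round is the last. Otherwise, every new candidate is an old candidate that violates $\Phi(S)$. So w.h.p.
$$N_{j+1}\le N_j\cdot\frac{5d_j+O(\log n)}h.$$

Suppose the algorithm has not stopped after $R\le\log n$ rounds. The AM–GM inequality and $h\ge\log^2n$ give, w.h.p.,
$$1\le N_{R+1}\le n\Big(\frac{15}R+\frac{O(\log n)}h\Big)^R\le n\Big(\frac{O(1)}R\Big)^R.$$
The right side is below 1 for some $R=O(\log n/\log\log n)$, so w.h.p. the algorithm stops within that many rounds. ∎
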